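# Spectral correlations from the diagonal approximation: a proof for weakly perturbed spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braun and Waltner argued that an averaged ratio of spectral determinants is the sum of two periodic orbit expansions, continued to the real axis from opposite sides. We prove this for spectra perturbed by a weak Gaussian unitary matrix, for any number of determinants and with an error bound. The hypotheses are verified for the ordinates of the zeros of the Riemann zeta function and of Dirichlet $L$-functions at height $T$. On the Riemann hypothesis, matrix elements of order $\sqrt{\log\log T}$ mean spacings suffice. The perturbed spectrum then has the Bogomolny–Keating pair correlation, including its oscillating Hardy–Littlewood term, up to $O(\log\log T/\log T)$. It also has the higher correlations predicted by the ratios conjecture. With a stronger perturbation the results hold unconditionally.

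## 1 Introduction

The levels of a classically chaotic system are expected to be correlated like the eigenvalues of a random matrix [1], and so are the zeros of the Riemann zeta function [2]. The diagonal approximation [3] accounts for the smooth part of the two-level correlation function. The oscillating part, with its system-specific amplitude, was found by Andreev and Altshuler [4] for disordered conductors and by Bogomolny and Keating [5] for chaotic systems and for zeta. Both parts are contained in a generating function, an averaged ratio of spectral determinants [6, 7]. For zeta this function is the subject of the ratios conjecture [8], from which Conrey and Snaith derived all correlation functions [9].

Braun and Waltner [10] proposed a short route to the generating function. They evaluate it in the diagonal approximation at complex energies, with the numerator offsets first above and then below the real axis. The two results, $Z^I$ and $Z^{II}$, are continued to real energies and added.

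These derivations are heuristic, and the rigorous results on zeta do not reach the oscillating part of the correlator. Montgomery [2] and Rudnick and Sarnak [11] restrict the Fourier support of the test function. Rodgers [12] proved the Bogomolny–Keating formula in Montgomery's range, where only its diagonal terms are seen. On the Riemann hypothesis, Ye [13] recently proved the two-over-two ratios formula for real denominator shifts $\gg(\log T)^{-1/2+\varepsilon}$. Its error term exceeds $Z^{II}$ when the numerator and denominator shifts coincide, as they do in the correlator.

There is an obstruction to going further by continuation alone. Matching at complex energies misses terms that are exponentially small there but of order one on the real axis. Such terms can occur: there is a point process with half-integer spacings whose band-limited correlations are those of the Gaussian unitary ensemble (GUE) [14].

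Here we show that a weak random perturbation removes this ambiguity. Let $\rho$ be the mean level density, add a GUE matrix with entries of variance $t$, and put $\sigma=\pi\rho t$. The average over the perturbation moves each determinant a distance $\sigma$ off the real axis. Each numerator has two saddle points, one on either side, and these produce $Z^I$ and $Z^{II}$. We obtain two results.

- If the diagonal approximation holds at distances of order $\sigma$ from the real axis, then the prescription of [10] holds on the real axis, for any number of determinants (Theorem 1).
- For zeta and Dirichlet $L$-functions the hypotheses hold down to $\sigma\asymp\log\log T/\log T$ on the Riemann hypothesis, and down to a negative power of $\log T$ unconditionally (Theorem 2). The pair correlation is obtained with absolute error $O(\sigma)$, while its main term has size $\log^2T$. No condition on Fourier supports is needed.

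These theorems concern the perturbed spectrum. They do not prove the pair correlation conjecture for the zeros themselves.

The exact formulas of Section 2 go back to Guhr [15], Brézin and Hikami [16] and Johansson [17]; see also [18]. It is known that weak Gaussian perturbations produce the sine kernel at leading order [19, 20]. The new point is the control of the non-universal terms, which are smaller by a factor $\rho^{-2}$. Weak noise was used as a regularization for quantum maps by Zirnbauer [21]. Bogomolny and Keating [22] derived the arithmetic terms from a conjectured determinantal kernel depending on the small primes, and Proposition 2 below is a rigorous counterpart of that idea. Sawin [23] built a matrix model from random Euler products, whereas we start from the actual zeros.

Section 2 expresses the perturbed correlations through the unperturbed determinant. Section 3 performs the energy average. Section 4 treats zeta and $L$-functions, and Section 5 comments on dynamical systems.

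## 2 Correlation function

Let $H_0$ be an $N\times N$ Hermitian matrix with eigenvalues $a_k$. Let $G$ be a GUE matrix with density proportional to $\exp(-\frac12\operatorname{Tr}G^2)$, and write $\mathbb E$ for the average over $G$. For $t>0$ and real $b$ put

$$H_t=H_0+\sqrt t\,G-tb,\qquad \Delta(z)=e^{-bz}\det(z-H_0),\qquad \Delta_t(z)=e^{-bz}\det(z-H_t).\tag{1}$$

The constant $b$ will remove the uniform drift caused by distant levels. The generating function at the energy $E$ is

$$Z(z,w)=\mathbb E\prod_{j=1}^m\frac{\Delta_t(E+z_j)}{\Delta_t(E+w_j)},\qquad \operatorname{Im}w_j\ne0.\tag{2}$$

In the notation of [10], $m=2$, $z=(e_C,-e_D)$ and $w=(e_A,-e_B)$. We denote by $R_m(x)$ the $m$-level correlation function of $H_t$ at the points $E+x_1,\dots,E+x_m$. In this section $E$ is fixed, and we take it as the origin.

Let $\varphi$ be the centred Gaussian density of variance $t$, and define

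$$\mathcal Wh(z,w)=\iint\varphi(u)\varphi(v)\,h(z+iv,w+u)\,du\,dv,$$

$$f(z,w)=\frac{e^{c(z-w)}}{w-z}+\mathcal W\left[\frac{\Delta(z)/\Delta(w)-e^{c(z-w)}}{w-z}\right].\tag{3}$$

The variable $iv-u$ is a rotation invariant complex Gaussian, so $\mathcal W$ fixes every entire function of $z-w$ of exponential type. Hence $f$ does not depend on the constant $c$. Let $C(z,w)=\det[1/(w_i-z_j)]$ be the Cauchy determinant.

**Proposition 1.** *We have*

$$C\,Z=\det[f(z_j,w_i)],\qquad R_m=\det[K(x_i,x_j)],\qquad K(x,y)=\frac{f(y,x+i0)-f(y,x-i0)}{2\pi i}.\tag{4}$$

*Proof.* Suppose first that $b=0$ and the $a_k$ are distinct. With $V$ the Vandermonde determinant, the eigenvalues of $H_t$ have the density $V(\lambda)\det[\varphi(\lambda_j-a_k)]/(N!\,V(a))$ [17]. So for a symmetric function $\Phi$, $\mathbb E\Phi$ is the mean of $V(\lambda)\Phi(\lambda)/V(a)$ over independent $\lambda_k$ with densities $\varphi(\cdot-a_k)$.

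Let $\ell_k$ be the Lagrange polynomials of the nodes $a_k$. Interpolation of $1/(w-\cdot)$ gives

$$\frac{\Delta(z)}{\Delta(w)(w-z)}=\frac1{w-z}-\sum_k\frac{\ell_k(z)}{w-a_k}.\tag{5}$$

Consider the determinant of order $N+m$ with columns
$$\Big(1,x,\dots,x^{N-1},\frac1{w_1-x},\dots,\frac1{w_m-x}\Big),\qquad x=\lambda_1,\dots,\lambda_N,z_1,\dots,z_m.$$
By the Schur complement formula and (5) for the nodes $\lambda_k$, it equals $V(\lambda)\,C$ times the product in (2).

Now average the first $N$ columns and take the Schur complement again. The upper left block has determinant $V(a)$. The polynomials $\tilde\ell_k(z)=\int\varphi(v)\ell_k(z+iv)\,dv$ are biorthogonal to the functions $\varphi(\cdot-a_k)$. The complement therefore has the entries

$$\frac1{w-z}-\sum_k\tilde\ell_k(z)\int\frac{\varphi(\lambda-a_k)}{w-\lambda}\,d\lambda,$$

which by (5) is (3) with $c=0$. Biorthogonality also shows that the correlation kernel is $\sum_k\varphi(x-a_k)\tilde\ell_k(y)$, and this is the jump in (4). Coinciding $a_k$ follow by continuity.

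For $b\ne0$, apply the result to $H_t+tb$ and call the corresponding function $f^0$. Choosing $c=b$ and completing the squares gives $f^0(z+tb,w+tb)=e^{b(z-w)}f(z,w)$, which proves (4). ∎

We next separate the mean density. Fix $\rho\ge1$ and put

$$\sigma=\pi\rho t,\qquad \kappa=\pi\rho\sigma=\sigma^2/t.$$

We assume $\sigma\le\frac12$ and $\kappa\ge1$. The matrix elements of the perturbation have a typical size of $\sqrt\kappa/\pi$ mean spacings. With a real normalization $r\ne0$, define $F$ off the real axis by

$$\Delta(E+z)=r\,e^{-i\epsilon\pi\rho z}F(z),\qquad \epsilon=\operatorname{sgn}\operatorname{Im}z.\tag{6}$$

This is the part of the determinant that periodic orbits describe.

The offsets will be bounded by a fixed $x_0\ge2$. Let $\Sigma$ be the square $|\operatorname{Re}z|,|\operatorname{Im}z|\le x_0+1$. We need a growth condition with a parameter $M\ge1$.

**(B)** For $|\operatorname{Im}z|\ge\sigma/4$ we have $|F(z)|^{\pm1}\le M\exp\big(\operatorname{dist}(z,\Sigma)^2/16t\big)$.

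For $z$ in the half-plane of sign $\epsilon$ and $w$ in that of sign $\delta$, put

$$c_{\epsilon\delta}=\frac{\mathbf 1_{\epsilon=\delta}}{w-z},\qquad g_{\epsilon\delta}=\frac{F(z)/F(w)-\mathbf 1_{\epsilon=\delta}}{w-z}.$$

The function $g_{\epsilon\delta}$ is holomorphic. Its shifted average is

$$\mathcal Sg_{\epsilon\delta}(z,w)=\iint_{|u|,|v|\le\sigma/2}\varphi(u)\varphi(v)\,g_{\epsilon\delta}(z+i\epsilon\sigma+iv,\;w+i\delta\sigma+u)\,du\,dv.\tag{7}$$

**Proposition 2.** *Assume (B). Let $z$ be real, let $w$ lie in the half-plane of sign $\delta$ or be a boundary value from it, and let $|z|,|w|\le x_0$. Then $\mathcal Sg_{\epsilon\delta}\ll M^2/\sigma$, and*

$$f(z,w)=e^{i\delta\pi\rho w}\Big\{\sum_{\epsilon=\pm}e^{-i\epsilon\pi\rho z}\big(c_{\epsilon\delta}+\mathcal Sg_{\epsilon\delta}\big)+O\big(M^2\sigma^{-1}e^{-\kappa/12}\big)\Big\}.\tag{8}$$

*Proof.* By conjugation we may take $\delta=+$. Choose $c=-i\pi\rho$ in (3), so that its first term is the term $c_{++}$ of (8). In the second term, move the $u$ contour up by $\sigma$. Write $w'=w+i\sigma+u$ and $z'=z+iv$. Since $\varphi(u+i\sigma)e^{i\pi\rho w'}=e^{i\pi\rho w-\kappa/2}\varphi(u)$, this term is $e^{i\pi\rho w}$ times

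$$\iint e^{-\kappa/2}\varphi(u)\varphi(v)\,\frac{\Delta(z')/(rF(w'))-e^{-i\pi\rho z'}}{w'-z'}\,du\,dv.$$

The two saddle points come from the identity

$$e^{-\kappa/2}\varphi(v)\,e^{-i\epsilon\pi\rho z'}=e^{-i\epsilon\pi\rho z}\varphi(v-\epsilon\sigma).$$

For $v\ge\sigma/4$ the integrand is $e^{-i\pi\rho z}\varphi(u)\varphi(v-\sigma)g_{++}(z',w')$. For $v\le-\sigma/4$ the part containing $\Delta(z')$ is $e^{i\pi\rho z}\varphi(u)\varphi(v+\sigma)g_{-+}(z',w')$. In these two ranges (B) gives

$$g_{\epsilon+}(z',w')\ll M^2\sigma^{-1}\exp\big((u^2+(v-\epsilon\sigma)^2)/8t\big).$$

When $|z'-w'|<\sigma/8$, this bound follows from the maximum principle on the disc of that radius about $w'$. Restricting to $|u|,|v-\epsilon\sigma|\le\sigma/2$ thus gives (7), at the cost $O(M^2\sigma^{-1}e^{-3\kappa/32})$.

Two pieces remain, and in both $|w'-z'|\ge3\sigma/4$. The part containing $e^{-i\pi\rho z'}$, integrated over $v<\sigma/4$, is $O(\sigma^{-1}e^{-9\kappa/32})$. For $|v|<\sigma/4$, the reality of the levels gives $|\Delta(z')|\le|\Delta(z+i\sigma/4)|\le|r|Me^{\kappa/4}$. So the part containing $\Delta(z')$ contributes $O(M^2\sigma^{-1}e^{-\kappa/4})$ there. ∎

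## 3 Diagonal approximation

In the diagonal approximation the phases of the primitive orbits $p$ are independent. Thus $F$ is replaced by

$$F^\circ(z)=\exp\Big(-i\phi+\sum_p\sum_{n\ge1}c_{p,n}\,e^{in(\vartheta_p+T_pz)}\Big),\tag{9}$$

where $\phi$ and the $\vartheta_p$ are independent uniform angles, $T_p>0$ is the period, and $n$ counts repetitions. We assume that the series converges absolutely for large $\operatorname{Im}z$, and we set $F^\circ(\bar z)=\overline{F^\circ(z)}$.

For $k\le m$ let $Y(z,w)$ be the mean of $\prod_{j\le k}F^\circ(z_j)/F^\circ(w_j)$. Each variable carries the sign of the half-plane in which it starts, $\epsilon_j$ for $z_j$ and $\delta_j$ for $w_j$, and keeps this sign under continuation. The average over $\phi$ makes $Y$ vanish unless the signs are *balanced*, meaning $\sum\epsilon_j=\sum\delta_j$. For $k=1$ we have $Y=\mathbf 1_{\epsilon=\delta}$.

Writing $z^\pm,w^\pm$ for the variables of either sign, put

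$$\Pi=\frac{\prod(z^+-w^-)\,\prod(w^+-z^-)}{\prod(z^+-z^-)\,\prod(w^+-w^-)},\tag{10}$$

where each product runs over all pairs. We make two further assumptions. The first says that $Y$ has only its universal singularities. The second says that the diagonal approximation is accurate off the real axis. Here $\langle\cdot\rangle$ is any probability average over $E$.

**(A)** There is an $h>0$ such that, for $k\le m$ and balanced signs, $Y/\Pi$ continues holomorphically to the domain $\Omega$ in which every variable $\xi$ of sign $\epsilon$ satisfies $|\operatorname{Re}\xi|<x_0+2$ and $\epsilon\operatorname{Im}\xi>-h$.

**(D)** For $k\le m$ and all points of $\Sigma$ at distance at least $\sigma/4$ from the real axis,
$$\Big|\Big\langle\prod_{j\le k}F(z_j)/F(w_j)\Big\rangle-Y(z,w)\Big|\le\eta_k.$$

The semiclassical generating function is the sum over all choices of half-planes for the numerators,

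$$Z_{\rm sc}(z,w)=\sum_{\epsilon_1,\dots,\epsilon_m}\exp\Big(i\pi\rho\sum_j(\delta_jw_j-\epsilon_jz_j)\Big)\,Y^{\epsilon\delta}(z,w).\tag{11}$$

For $m=2$ and $\delta=(+,-)$ it is $Z^I+Z^{II}$ of [10]. The associated correlation function, at distinct points, is

$$R_m^{\rm sc}(x)=\frac1{(-2\pi i)^m}\sum_{\delta}\delta_1\cdots\delta_m\;\partial_{z_1}\cdots\partial_{z_m}Z_{\rm sc}\Big|_{z=w=x}.\tag{12}$$

**Theorem 1.** *Let $m\ge2$. Assume (A), (D), and (B) for every $E$ in the average. Put $\eta=\max_k\eta_k$ and*

$$\mathcal E(d)=(\sigma+\eta\sigma^{-m})\,d^{2-m}+(\eta_1+M^{2m}e^{-\kappa/12})\,\sigma^{-m}d^{1-m}.$$

*Let the $z_j$ be real and distinct and the $w_j$ non-real, all of modulus at most $x_0$, with $|w_i-z_j|\ge d$ for all $i,j$, where $0<d\le1$. Then*

$$C\,\big(\langle Z\rangle-Z_{\rm sc}\big)\ll\mathcal E(d)\exp\Big(-\pi\rho\sum_j|\operatorname{Im}w_j|\Big).\tag{13}$$

*Uniformly for distinct real $x_j$ with $|x_j|\le x_0$,*

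$$\langle R_m\rangle-R_m^{\rm sc}\ll\mathcal E(1/\rho).\tag{14}$$

*The implied constants depend only on $m$, $x_0$ and the model (9).*

*Proof.* For given signs, let $c$ and $g$ be the matrices with entries $c_{\epsilon_j\delta_i}(z_j,w_i)$ and $g_{\epsilon_j\delta_i}(z_j,w_i)$. We use the expansion

$$\det(c+g)=\sum_{|I|=|J|}\pm\det c_{I^cJ^c}\,\det g_{IJ}.\tag{15}$$

Let $\Gamma_{IJ}$ be the mean of $\det g_{IJ}$ in the model (9), and let $k=|I|$. Then $\Gamma=1$ for $k=0$ and $\Gamma=0$ for $k=1$.

We first show that $\Gamma_{IJ}$ is holomorphic in $\Omega$. Every minor of $c+g$ is a Cauchy determinant times a ratio of values of $F$. Its mean in the model is therefore $CY$ in the corresponding variables. In particular

$$CY=\sum_{|I|=|J|}\pm\det c_{I^cJ^c}\,\Gamma_{IJ}.\tag{16}$$

For balanced signs, the product formula for Cauchy determinants gives $C\,\Pi=\det c$. Hence $CY=\det c\cdot Y/\Pi$. Now expand the minors of $g=(c+g)-c$ as in (15) and use (A). This continues $\Gamma_{IJ}$ to $\Omega$, with at most simple poles on the hyperplanes $w_i=z_j$ for which $\delta_i=\epsilon_j$. Far from the real axis $\Gamma_{IJ}$ is the mean of a holomorphic function, so the residues vanish there. Each hyperplane meets $\Omega$ in a connected set, so they vanish everywhere.

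Next we average over $E$. The same expansion and (D) give

$$\langle\det g_{IJ}\rangle-\Gamma_{IJ}\ll\sigma^{-k}\max_{l\le k}\eta_l$$

at points covered by (D) with all $|w_i-z_j|\gg\sigma$. The left side is holomorphic. Let each $z_j$ run over a circle of radius at most $\sigma/4$ that stays at distance $\gg\sigma$ from all the $w_i$. The maximum principle then extends the bound to every point that occurs in (7).

The average $\mathcal S$ acts on each variable separately, so it commutes with taking determinants. It moves each variable by at most $2\sigma$, and its total mass is $1+O(e^{-\kappa/8})$. The derivatives of $\Gamma_{IJ}$ are bounded on compact subsets of $\Omega$. Therefore

$$\langle\det(\mathcal Sg)_{IJ}\rangle-\Gamma_{IJ}(z,w)\ll\begin{cases}\eta_1/\sigma,&k=1,\\ \sigma+e^{-\kappa/8}+\eta\sigma^{-k},&k\ge2.\end{cases}\tag{17}$$

Insert (8) into (4) and expand by columns. Then $CZ$ becomes the sum (11) with $Y$ replaced by $\det(c+\mathcal Sg)$. The error is $O(M^{2m}\sigma^{-m}e^{-\kappa/12}d^{1-m})$ times the exponential in (13). Apply (15), average using (17), and compare with (16). Since the entries of $c$ are at most $1/d$ in modulus, this proves (13).

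For the correlation function, (8) gives

$$K(x,y)=\frac{\sin\pi\rho(x-y)}{\pi(x-y)}+\frac1{2\pi i}\sum_{\epsilon,\delta}\delta\,e^{i\pi\rho(\delta x-\epsilon y)}\,\mathcal Sg_{\epsilon\delta}(y,x)+O(M^2\sigma^{-1}e^{-\kappa/12}).$$

Expand $\det K$ by (15), with the sine kernel, which is bounded by $\rho$, in the role of $c$. By (17), $\langle R_m\rangle$ equals the same expression with $\Gamma_{IJ}$ in place of $\det(\mathcal Sg)_{IJ}$, up to $O(\mathcal E(1/\rho))$. By (16) that expression is the limit of
$$(2\pi i)^{-m}\,C\sum_\delta\delta_1\cdots\delta_m\,Z_{\rm sc}$$
as $z,w\to x$.

The sum over $\delta$ vanishes when $z_j=w_j$. Indeed $Z_{\rm sc}$ is then independent of $\delta_j$: the terms with $\epsilon_j\ne\delta_j$ vanish through $\Pi$, and in the others the $j$th ratio cancels. Since $C\sim\prod_j(w_j-z_j)^{-1}$, the limit is (12). ∎

The proof also shows that $R_m^{\rm sc}$ extends continuously to coinciding points and is $O(\rho^m)$. By (9) it depends only on the differences of its arguments.

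## 4 Zeros of the Riemann zeta function and of $L$-functions

Let $\chi$ be a primitive character, real or complex, of fixed modulus $q$. The case $q=1$ is the zeta function. Let $H_0$ be the diagonal matrix of the ordinates $\gamma$ of the non-trivial zeros $\beta+i\gamma$ of $L(s,\chi)$ with $|\gamma|\le2T$, counted with multiplicity. Put

$$\mathcal L=\log T,\qquad \rho=\frac1{2\pi}\log\frac{qT}{2\pi},\qquad U=T^{2/3},\qquad \mathcal I=[T,T+U].$$

The constant $b=O(\mathcal L^2)$ is specified below. In (9) we take the primes as orbits, with $T_p=\log p$ and $c_{p,n}=\bar\chi(p)^n/(np^{n/2})$. Then (11) is the formula of the ratios conjecture [8].

**Theorem 2.** *Fix $m\ge2$, $x_0\ge2$ and $B\ge1$. There is a constant $A$ such that the following holds for large $T$. Let $\sigma=\pi\rho t\le\frac12$, and suppose that either*

- *(R) the Riemann hypothesis holds for $L(s,\chi)$ and $\sigma\ge A\log\log T/\log T$, or*
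- *(U) $\sigma\ge(\log T)^{-1/(4m^2)}$, with no hypothesis on the zeros.*

*(i) There is a set $\mathcal G\subset\mathcal I$, independent of $G$, with $|\mathcal I\setminus\mathcal G|\le U\mathcal L^{-B}$ and the following property. For the uniform average over $\mathcal G$, the bounds (13) and (14) hold with $\sigma d^{2-m}$ in place of $\mathcal E(d)$, for $\mathcal L^{-B}\le d\le1$. In particular*
$$\langle R_m\rangle=R_m^{\rm sc}+O(\sigma\mathcal L^{m-2}).$$

*(ii) Let $\lambda_j$ be the eigenvalues of $H_t$. For every bounded measurable $\psi$ supported in $[1-x_0,x_0-1]^{m-1}$,*

$$\frac1U\,\mathbb E\!\!\sum_{\substack{j_1,\dots,j_m\ \mathrm{distinct}\\ \lambda_{j_1}\in\mathcal I}}\!\!\psi(\lambda_{j_2}-\lambda_{j_1},\dots,\lambda_{j_m}-\lambda_{j_1})=\int\psi(e)\,R_m^{\rm sc}(0,e)\,de+O\big(\sigma\mathcal L^{m-2}\|\psi\|_1+\mathcal L^{-B}\|\psi\|_\infty\big).\tag{18}$$

*For $m=2$, with $\zeta_q(s)=\zeta(s)\prod_{p\mid q}(1-p^{-s})$,*

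$$\begin{aligned}R_2^{\rm sc}(0,e)=\rho^2+\frac1{2\pi^2}\operatorname{Re}\bigg[&\Big(\frac{\zeta_q'}{\zeta_q}\Big)'(1-ie)-\sum_{p\nmid q}\frac{\log^2p}{(p^{1-ie}-1)^2}\\&+e^{2\pi i\rho e}\,|\zeta_q(1+ie)|^2\prod_{p\mid q}\Big(1-\frac1p\Big)^{-2}\prod_{p\nmid q}\Big(1-\frac{(1-p^{ie})^2}{(p-1)^2}\Big)\bigg].\end{aligned}\tag{19}$$

Formula (19) is the one predicted in [5, 24] and [10]. Its arithmetic terms are of order one, so they are resolved whenever $\sigma\to0$. The function $\psi$ may depend on $T$. Thus (18) covers both the scale of the mean spacing and separations of order one. At the lower end of (R) we have $\kappa\asymp\log\log T$.

We prove the theorem under (R) in Sections 4.1 and 4.2, and give the changes for (U) in Section 4.3. We use repeatedly that a unit interval contains $O(\mathcal L)$ levels of $H_0$.

### 4.1 The generating function

*Condition (A).* For balanced signs, $Y=\prod_{p\nmid q}Y_p$, where $Y_p$ is the mean over $\vartheta_p$. For $h\le1/8$ we have in $\Omega$

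$$Y_p=1+\frac1p\Big(\sum p^{iz^+}-\sum p^{iw^+}\Big)\Big(\sum p^{-iz^-}-\sum p^{-iw^-}\Big)+O(p^{-2+4h}).$$

Hence $Y$ is an absolutely convergent product, holomorphic in $\Omega$, multiplied by

$$\frac{\prod\zeta(1-i(z^+-z^-))\prod\zeta(1-i(w^+-w^-))}{\prod\zeta(1-i(z^+-w^-))\prod\zeta(1-i(w^+-z^-))}.$$

The function $u\,\zeta(1-iu)$ is entire. For small $h$ it has no zeros with $|\operatorname{Re}u|\le2x_0+4$ and $\operatorname{Im}u>-2h$. This proves (A).

*The spectral determinant.* Put $\mathsf L(z)=L(\frac12-iz,\bar\chi)$. Its non-trivial zeros are $\gamma+i(\beta-\frac12)$, a set symmetric under conjugation. By the functional equation, $e^{-i\theta}\mathsf L$ is real on the real axis for a phase $\theta$ that is holomorphic in $|z-T|<T/2$, real for real $z$, and satisfies $\theta'(z)=\frac12\log(qz/2\pi)+O(1/T)$. In this disc

$$\det(z-H_0)=\pm e^{\omega(z)-i\theta(z)}\,\mathsf L(z)\,Q(z),\qquad Q(z)=\prod_{\beta>1/2,\ |\gamma|\le2T}\frac{(z-\gamma)^2}{(z-\gamma)^2+(\beta-\frac12)^2},$$

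where $\omega$ is holomorphic and real for real $z$. Under (R), $Q=1$.

By the Hadamard product, only the gamma factor and the zeros with $|\gamma|>2T$ contribute to $\omega''$, up to $O(1/T)$. So $\omega''=O(\mathcal L/T)$. We set $b=\omega'(T)$. The logarithmic derivative at $T+2i$ shows that $b=O(\mathcal L^2)$.

Take $r=\pm e^{\omega(E)-bE}$ in (6). For $E\in\mathcal I$, $\operatorname{Im}z>0$ and $|z|\le T^{1/20}$, Taylor's formula gives

$$F(z)=e^{-i\theta(E)}\,\mathsf L(E+z)\,Q(E+z)\,\big(1+O(T^{-1/4})\big).\tag{20}$$

Summing $1/|z-\gamma|$ over the levels also gives, for any real part of $z$,

$$\Delta'/\Delta\ll\mathcal L^2,\qquad F'/F\ll\mathcal L^2\qquad(|\operatorname{Im}z|\ge\sigma/4).\tag{21}$$

*The set $\mathcal G$.* Put $M=\mathcal L^\nu$ and $y_0=A_0\mathcal L^{-1}\log\mathcal L$. We choose $\nu$ large in terms of $m$ and $B$, then $A_0$ large, and then $A\ge4A_0$ large. The exponent in $\mathcal L^{O(1)}$ will depend only on $m$. We call a quantity *negligible* if it is $\ll\mathcal L^{O(1)}M^{-1/2}$.

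With $X=T^{1/(20m)}$, approximate $\mathsf L$ and $1/\mathsf L$ by

$$D(z)=\sum_{l\le X}\bar\chi(l)\,l^{-1/2+iz},\qquad \tilde D(z)=\sum_{l\le X}\mu(l)\bar\chi(l)\,l^{-1/2+iz}.$$

Let $\mathcal G$ be the set of $E\in\mathcal I$ such that

$$|D|,\ |\tilde D|\le M,\qquad |\mathsf L-D|,\ |\mathsf L\tilde D-1|\le M^{-2m-1}\tag{22}$$

at all points $E+z$ with $z$ in the box $|\operatorname{Re}z|\le M$, $y_0\le\operatorname{Im}z\le M$.

**Lemma 3.** *Unconditionally, $|\mathcal I\setminus\mathcal G|\ll U\mathcal L^{O(1)}/M$.*

*Proof.* This is the classical mollifier argument of zero density theory [25, ch. 9]. We use the mean value theorem for Dirichlet polynomials: over an interval of length $W$,
$$\int\Big|\sum_{l\le n}\alpha_l\,l^{iE}\Big|^2dE\ll(W+n)\sum_{l\le n}|\alpha_l|^2.$$
For $|E-T|\le U\mathcal L$, the approximate functional equation bounds $\mathsf L(E)$ by a polynomial of fixed length $O(\sqrt T)$, plus $O(1)$. So $\mathsf L$, $D$ and $\tilde D$ have mean squares $O(\mathcal L)$ on this range.

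Let $\Phi$ be $\mathsf L-D$ or $\mathsf L\tilde D-1$, multiplied by $e^{-(z-T)^2/U^2}(z-i/2)/(z+i)$. The last factor removes the pole when $q=1$. The integral $\int|\Phi(x+iv)|\,dx$ is $\ll U\mathcal L^{O(1)}$ at $v=0$, by Cauchy–Schwarz. It is $\ll U\mathcal L/X$ at $v=\frac32$, by absolute convergence. It is a log-convex function of $v$ [26], so it is $\ll U\mathcal L^{O(1)}X^{-2v/3}$ in between.

For $\operatorname{Im}z\ge1$, (22) holds by absolute convergence. On the rest of the box, bound each function by its mean over a disc of radius $y_0/2$. Averaged over $E\in\mathcal I$, the suprema of $|\mathsf L-D|$ and $|\mathsf L\tilde D-1|$ are then $\ll M\mathcal L^{O(1)}X^{-y_0/3}$. Those of $|D|^2$ and $|\tilde D|^2$ are $\ll M\mathcal L^{O(1)}$. Since $X^{-y_0/3}=\mathcal L^{-A_0/(60m)}$, Markov's inequality proves the lemma. ∎

*Condition (B).* For $E\in\mathcal G$, (22) gives $|\mathsf L|^{\pm1}\le2M$ and $|1/\mathsf L-\tilde D|\le2M^{-2m}$ in the box. By (20), $|F|^{\pm1}\le8M$ in the smaller box $|\operatorname{Re}z|\le M/2$, $\sigma/4\le\operatorname{Im}z\le M/2$.

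Outside it we have $\operatorname{dist}(z,\Sigma)\ge M/3$. By (21), $|\log|F||$ grows there by at most $O(\mathcal L^2\operatorname{dist}(z,\Sigma))$. This is less than $\operatorname{dist}(z,\Sigma)^2/16t$, because $t\le1$ and $\nu\ge3$. So (B) holds with $8M$ in place of $M$.

*Condition (D).* For $E\in\mathcal G$, the product in (D) equals

$$e^{in\theta(E)}\mathcal P(E)+O(1/M),\qquad n=\sum_j(\delta_j-\epsilon_j).$$

Here $\mathcal P$ is the product of $D$ at the points $E+z_j$ and $\tilde D$ at the points $E+w_j$, each defined by reflection in the lower half-plane. Thus

$$\mathcal P(E)=\sum_{l,l'\le T^{1/10}}\alpha_l\,\alpha'_{l'}\,(l/l')^{iE},\qquad |\alpha_l|,\ |\alpha'_l|\le\tau_{2m}(l)\,l^{-1/2-\sigma/4},$$

with $\tau_{2m}$ the $2m$-fold divisor function. Conjugating the reflected factors shows that $|\mathcal P|$ is the modulus of a single polynomial of length $T^{1/10}$ with the same bound on its coefficients. Hence

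$$\frac1U\int_{\mathcal I}|\mathcal P|^2\,dE\ll\zeta(1+\sigma/2)^{4m^2}\ll\sigma^{-4m^2}.\tag{23}$$

By Lemma 3 and Cauchy–Schwarz, we may replace the average over $\mathcal G$ by that over $\mathcal I$ with negligible error.

If $n\ne0$, each phase $n\theta(E)+E\log(l/l')$ has a monotone derivative of modulus at least $\mathcal L/2$. The average is then negligible, and $Y=0$.

If $n=0$, the terms with $l\ne l'$ contribute $\ll\mathcal L^{O(1)}T^{1/5}/U$. The terms with $l=l'\le X$ agree with those of the absolutely convergent Dirichlet series of $Y$. In both sums the terms with $l>X$ are bounded by

$$\sum_{l>X}\tau_{2m}(l)^2\,l^{-1-\sigma/2}\ll X^{-\sigma/4}\mathcal L^{O(1)},$$

which is negligible.

So every $\eta_k$ is negligible. So is $M^{2m}e^{-\kappa/12}$, since $\kappa\sim\sigma\mathcal L/2$ and $A$ is large. As $1/\sigma\le\mathcal L$ and $1/d\le\mathcal L^B$, we get $\mathcal E(d)\ll\sigma d^{2-m}$. Theorem 1 now gives part (i).

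### 4.2 The correlation function

To remove the exceptional set we bound the number $\mathcal N$ of eigenvalues of $H_t$ in an interval $[x-1,x+1]$. Comparing the determinants factor by factor gives

$$(5/2)^{\mathcal N}\le|\Delta_t(x+2i)/\Delta_t(x+i)|^2.$$

The expectation of the right side is given by (4) with $m=2$, numerators at $x\pm2i$, denominators at $x\pm i$, and $C=8/9$.

Take $c=0$ in (3). We have the bound (21), and $|\Delta|$ increases with $|\operatorname{Im}z|$. So the function to which $\mathcal W$ is applied is at most $\exp O(\mathcal L^2(1+|u|+|v|))$; near its removable singularity this follows from the maximum principle. Hence $\mathbb E(5/2)^{\mathcal N}\le\exp O(\mathcal L^4)$, and so

$$\mathbb E\,\mathcal N^m\ll\mathcal L^{4m}.\tag{24}$$

The left side of (18) is $U^{-1}\int_{\mathcal I}dE\int\psi(e)R_m(0,e)\,de$. Replace $E$ by $E+x$ and average over $x\in[0,1]$. By (24), the change at the ends of $\mathcal I$ is $O(\|\psi\|_\infty\mathcal L^{4m}/U)$.

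For each $E$, the integral over $x$ and $e$ is at most $\|\psi\|_\infty$ times the $m$th moment of the number of levels in $[E-x_0,E+x_0]$. By (24) and Lemma 3, the energies outside $\mathcal G$ contribute $\ll\|\psi\|_\infty\mathcal L^{O(1)}/M$. On $\mathcal G$ we use part (i). This proves (18).

It remains to evaluate (12) for $m=2$, which is the calculation of [10]. Put $e=x_1-x_2$. For equal signs $\delta_j$ we have $Y=1$. For opposite signs the local factor is

$$Y_p=1+\frac{(p^{iw^+}-p^{iz^+})(p^{-iw^-}-p^{-iz^-})}{p-p^{i(z^+-z^-)}}.$$

The derivatives of the exponentials in the four terms with $\epsilon=\delta$ give $\rho^2$. In $Z^I$, the derivatives of $Y$ give the continuation of $\sum_{p\nmid q}\log^2p/(p^{1-ie}-1)$. This is the first line in the bracket of (19).

In $Z^{II}$ both derivatives must fall on $\Pi$, which gives $e^{2\pi i\rho e}e^{-2}\,Y/\Pi$. At this point

$$\frac Y\Pi=e^2|\zeta(1+ie)|^2\prod_p\frac{|1-p^{-1+ie}|^2}{(1-1/p)^2}\,Y_p,\qquad Y_p=\frac{p-2+p^{ie}}{p-p^{-ie}}\quad(p\nmid q),$$

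with $Y_p=1$ for $p\mid q$. This is the second line of (19). The signs $\delta=(-,+)$ supply the complex conjugate.

### 4.3 Zeros off the critical line

Under (U) we must account for the factor $Q$ in (20). For $E\in\mathcal G$, the function $\mathsf L$ has no zeros in the box of (22). So the zeros with $\beta-\frac12\ge y_0$ satisfy $|\gamma-E|>M$. In the smaller box they change $Q$ by a factor $1+O(\mathcal L/M)$, whose effect on (D) is negligible by (23).

Let $Q_0$ be the product over the remaining zeros. For $v=|\operatorname{Im}z|\ge\sigma/8$ and any real part,

$$\log Q_0(z)\ll y_0^2\,\mathcal L\,(v^{-2}+v^{-1}).\tag{25}$$

This is $o(1)$, so (B) still holds. By (23), $Q_0$ adds to the error in (D) at most

$$y_0^2\,\mathcal L\,\sigma^{-2}\cdot\sigma^{-2m^2}\ll\sigma^{-2m^2-2}\,\mathcal L^{-1}\log^2\mathcal L.$$

Since $2m^2+m+3\le13m^2/4$, condition (U) gives $\eta\sigma^{-m}\ll\sigma$.

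We need a better bound for $\eta_1$. By conjugation take $\delta=+$. Up to a negligible error, the average in (D) is the mean over $\mathcal I$ of

$$e^{i(\delta-\epsilon)\theta(E)}\,(DQ_0)(E+z)\,(\tilde D/Q_0)(E+w),$$

with $DQ_0$ reflected if $\epsilon=-$. This function is holomorphic in $E$, so we may move the path of integration upwards.

If $\epsilon=+$, move it to $\operatorname{Im}E=T^{1/4}$, where the function is $1+O(\mathcal LT^{-1/4})$ by (25). If $\epsilon=-$, move it to $\operatorname{Im}E=\sigma/8$, where $|e^{2i\theta}|\ll e^{-\kappa/4}$ and $|D\tilde D|$ has mean $O(\mathcal L)$. In both cases the vertical sides contribute $O(XT^{1/4}/U)$.

So $\eta_1$ is negligible, and again $\mathcal E(d)\ll\sigma d^{2-m}$. Section 4.2 applies unchanged. This completes the proof of Theorem 2. ∎

## 5 Dynamical systems without time reversal

For a chaotic system with two degrees of freedom and stability eigenvalues $\Lambda_p>1$, in units $\hbar=1$, the coefficients in (9) are

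$$c_{p,n}=-\frac1{n\,(\Lambda_p^{n/2}-\Lambda_p^{-n/2})}.$$

For $m=2$, $Y$ is then the product of Heine's ${}_2\varphi_1$ functions computed in [10]. Theorem 1 reduces that formula, with all repetitions, to conditions (A), (B) and (D) when the spectrum is weakly perturbed. It also gives the extension to $m$ levels.

This application is conditional. We have not verified (B) and (D) for a chaotic flow with $\sigma\to0$, since that requires control of the Gutzwiller series in the strip where it is not absolutely convergent. For $L$-functions this control came from Lemma 3, which relies on the spacing of the numbers $\log l$. Systems with time reversal are not covered, because Proposition 1 uses the determinantal structure of the unitary class.

## 6 Conclusion

For a weakly perturbed spectrum, the continuation proposed in [10] is carried out by an exact Gaussian integral. The sum $Z^I+Z^{II}$ and its analogues for more determinants are sums over the saddle points of that integral. The perturbation enters the result by shifting the regular functions $\Gamma_{IJ}$ a distance of order $\sigma$, and this determines the error.

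The argument also addresses, for the perturbed spectrum, a question left open in [10]: why the Hardy–Littlewood factor follows from the Weyl symmetry. A real spectral determinant grows in both half-planes, so each numerator has a saddle point in each. The saddle opposite to the denominator contributes $F(\bar z)/F(z)$. The mean of a product of two such factors involves only independent primes, and it gives the Euler product in (19). No information about pairs of primes is used.

What remains open is to lower the perturbation from $\sqrt{\log\log T}$ mean spacings to zero. In view of [14], that will need information beyond the diagonal approximation.
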